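\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xh}{\widehat X}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\full}{\eta^{\rm full}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Classification of All Stationary States of the Synchronous
Facilitated Symmetric Exclusion Process on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushleft}
{\bf Keywords:} Facilitated exclusion, symmetric stack model, synchronous
dynamics, stationary states, shocks, strongly Rayleigh measures
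\end{flushleft}

\begin{abstract}
We determine every stationary state of the discrete-time facilitated
symmetric exclusion process on $\Z$, and of the associated stack model,
with no assumption of translation invariance, of a density, or of finite
moments. In particular we prove the conjecture of Goldstein, Lebowitz, and
Speer that the even sector of the stack model has exactly one stationary
state at each density. This makes their description of the translation
invariant stationary states unconditional. For the exclusion process the
extremal stationary states are fixed points, traveling waves, standing
shocks of two types, orbits of period two, and the high density states
built from Gibbs measures. The evolution is random only in the last class,
and the states of that class are all translation invariant. We also prove
that the stack model converges to equilibrium from every configuration of
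the even sector with density greater than one.
\end{abstract}

\section{Introduction}\label{intro}

In the {\it facilitated symmetric simple exclusion process} (F-SSEP) a
particle may step onto an empty neighboring site only when the site on its
other side is occupied. We study the version on $\Z$ in which all
particles are updated at once. A configuration is an element $\eta$ of
$X=\{0,1\}^\Z$, with $1$ marking a particle and $0$ a {\it hole}. At each
integer time every particle with exactly one empty neighbor tries to move
there. When two particles aim at the same hole, a fair coin selects the
one that moves. For continuous-time versions see \cite{AGLS,BEKL,BESS}.

The numbers of particles between consecutive holes evolve as the {\it
symmetric stack model} (SSM), whose configurations are the sequences
$\n\in\Xh=\{0,1,2,\ldots\}^\Z$. A stack is {\it short} if $\n(i)\le1$ and
{\it tall} if $\n(i)\ge2$. In one time step a tall stack gives a particle
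to each short neighbor, two adjacent tall stacks pass one particle in a
direction decided by a fair coin, and two adjacent short stacks exchange
nothing. We write $\rho$ for the density in the F-SSEP and
$\hat\rho=\rho/(1-\rho)$ for that in the SSM.

Goldstein, Lebowitz, and Speer \cite{GLS} studied the {\it states}
(probability measures) of these models which are both stationary and
translation invariant (TI). They found all of them for $\rho\le1/2$. For
$\rho>1/2$ they showed that such states of the SSM live on the set
$\Xh^*$ of configurations without two adjacent short stacks. There the
parity of each stack is conserved, and the problem reduces to the {\it
even sector} $\Xh^*_e\subset\Xh^*$, in which all stacks are even. For each
density $\hat\rho_e\ge1$ they constructed a stationary Gibbs state on
$\Xh^*_e$, and they conjectured that it is the only stationary state, TI
or not, on $\Xh^*_e$ with that density \cite[Conjecture~5.3]{GLS}. Their
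classification at high density \cite[Theorem~5.7]{GLS} is conditional on
this conjecture. (Our numbering of their results follows the arXiv
version.)

Our first goal is to prove the conjecture. We show that every stationary
state on $\Xh^*_e$ is a mixture of the Gibbs states
(Theorem~\ref{even}), and that for $\hat\rho_e>1$ the Gibbs state attracts
every configuration of $\Xh^*_e$ with density $\hat\rho_e$
(Theorem~\ref{converge}). Our second goal is to remove translation
invariance from the classification altogether. The result is
Theorem~\ref{main}, which lists all extremal stationary states of both
models. Without translation invariance the two models pose different
problems, since the SSM observer travels with a hole while the F-SSEP
observer stays at a site. The lists are in fact different.

At low density the only extremal states are point masses on {\it frozen}
configurations, those in which all stacks are short.

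At $\rho=1/2$ there are the traveling waves of \cite{GLS}. Let
$\Xh_{\rm right}$ consist of the concatenations of the words $1$ and $02$,
let $X_{\rm right}$ consist of the concatenations of $01$ and $0011$, and
let $\Xh_{\rm left}$ and $X_{\rm left}$ be their mirror images. On these
sets the dynamics is a translation, by one site in the SSM and by two in
the F-SSEP. There are also {\it standing shocks}, in which waves arriving
from the two sides destroy one another. An example is the SSM
configuration
\[
 \cdots0\,2\,1\,0\,2\,1\,0\,3\,0\,1\,2\,0\,1\,2\,0\cdots,
\]
which has period three in time. The shocks are of two types, and we
parametrize each type by the space-time points at which the waves meet.

At high density an extremal state of the SSM is obtained by adding an
arbitrary fixed sequence of zeros and ones to a Gibbs configuration of the
even sector. In the F-SSEP this freedom survives only for $\hat\rho_e=1$,
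where the motion has period two. For $\hat\rho_e>1$ stationarity forces
translation invariance.

The high density results rest on an exact representation: the even sector
is the process of gaps in a symmetric exclusion process with alternating
(``brick wall'') swaps. We prove a local equilibrium estimate for that
process which is uniform over all initial configurations and covers both
observers. Outside $\Xh^*$ we replace the counting arguments available for
TI states by a recurrence argument and by balance relations for a height
function.

\begin{remark}\label{earlier}
From \cite{GLS} we take the decomposition by parity, the Gibbs states, and
the idea of tracing patterns of short stacks backward in time. In
continuous time the TI stationary states were found in \cite{AGLS} by a
coupling with ordinary exclusion. The gap process is then a zero range
process, for which see Andjel \cite{Andjel} and, from the viewpoint of a
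tagged particle, Ferrari \cite{Ferrari}. The monotone coupling used for
zero range processes is not available for the SSM, since in one step a
stack $0$ becomes $2$ while a stack $2$ may become $0$. The brick wall
process is a symmetric case of the stochastic six-vertex model, whose
stationary states in a fixed frame are studied in \cite{Aggarwal,Lin}. Our
main tool is the strong Rayleigh property of Borcea, Br\"and\'en, and
Liggett \cite{BBL}, which was applied to limit theorems for exclusion
currents by Liggett \cite{Liggett} and Vandenberg-Rodes \cite{VR}. When
the height function takes only two values the dynamics is cellular
automaton 184. Its invariant measures were classified by Belitsky and
Ferrari \cite{BF}, and our shocks of type II are their phase separation
measures in another parametrization.
\end{remark}

\section{Preliminaries and statement of the classification}\label{prelims}

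We write $\tau$ for translation by one site, $\eta(a{:}b)$ for the part of
$\eta$ on $[a,b]$, and $\full$ for the F-SSEP configuration without holes.
The symbol $\equiv$ denotes congruence modulo 2. Every stationary state is
a mixture of extremal ones, and a stationary state is extremal exactly
when the stationary process it defines is ergodic in time.

Both models can be described by a {\it height configuration}, a sequence
$g=(g_i)_{i\in\Z}$ of integers with $g_{i+1}\ge g_i-1$. It determines the
stacks $\n(i)=g_{i+1}-g_i+1$ and the F-SSEP configuration with holes at
the sites $2i+g_i$. To include F-SSEP configurations with a first or a
last hole, we allow $g$ to be finite only on a nonempty interval, equal to
$-\infty$ on its left and $+\infty$ on its right. The stack beyond an
extreme hole is then infinite. By an {\it index} we mean an $i$ with $g_i$
finite, and we call $g_i$ its {\it level}. An SSM configuration determines
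$g$ up to an additive constant. An F-SSEP configuration other than $\full$
determines $g$ up to the relabelings $g_i\mapsto g_{i+k}+2k$.

Let $T_i=\ind\{g_{i+1}>g_i\}$ be the indicator that stack $i$ is tall. One
step of either model is $g\mapsto g'$, where
\begin{equation}\label{rule}
 g'_i=g_i+T_i-T_{i-1}+T_{i-1}T_i\,\alpha_i
\end{equation}
and the $\alpha_i$ are independent fair signs. The rule is symmetric under
the reflection $g_i\mapsto-g_{-i}$. An index $i$ is {\it idle} if
$T_{i-1}=T_i=0$ and {\it free} if $T_{i-1}=T_i=1$. An idle index keeps its
level and every other index moves by $\pm1$. A level can rise only if
$g_{i+1}>g_i$ and fall only if $g_{i-1}<g_i$, so $\inf g$ never decreases
and $\sup g$ never increases. A configuration with no idle index is {\it
active}; for the SSM the active configurations form $\Xh^*$.

\begin{lemma}\label{parent}
If $i$ is idle in $g'$ with level $k$, then one of the following holds in
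$g$:
\par\noindent (i) $g_i=k$ and $i$ is idle;
\par\noindent (ii) $g_i=k-1$, $g_{i-1}=k$, and $i-1$ is idle;
\par\noindent (iii) $g_i=k+1$, $g_{i+1}=k$, and $i+1$ is idle.
\par\noindent In particular, active configurations remain active.
\end{lemma}

\begin{proof}
If $g_i=k$ we have (i). Suppose that $g_i=k-1$. Since $g'_{i-1}\ge k>g_i$,
index $i-1$ did not rise. Thus $k\le g'_{i-1}\le g_{i-1}\le g_i+1=k$,
which gives (ii). The case $g_i=k+1$ is the reflection of this one.
\end{proof}

We next describe the high density states. For $0<p\le1$, place on the
sites of $2\Z$ independent Binomial$(2,p)$ numbers of points, and list the
points in order. Let $\pi_p$ be the law of the sequence $\m\in\Xh^*_e$ of
gaps seen from a typical point. That is, $2p\,\pi_p(C)$ is the mean number
of points at a given site whose gap sequence lies in $C$. With
$\zeta=1-p$, this is the stationary Markov chain with transition
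probabilities, for $i,j\ge1$,
\[
 P_{0,2j}=(1-\zeta^2)\zeta^{2j-2},\qquad
 P_{2i,0}=\frac{1-\zeta}{1+\zeta},\qquad
 P_{2i,2j}=2(1-\zeta)\zeta^{2j-1}.
\]
These are the transition probabilities given by the transfer matrix in
\cite[Lemma~5.4]{GLS}. Thus $\pi_p$ is the Gibbs state of that paper; it
is stationary, and $\pi_p$-almost every $\m$ has density
$\hat\rho_e=1/p$. Here and below a density is required to be the limit of
the averages over both $[1,L]$ and $[-L,-1]$. The state $\pi_1$ gives
weight $1/2$ to each of the two sequences $\cdots0202\cdots$.

For $\sigma\in\{0,1\}^\Z$ let $\pi_{p,\sigma}$ be the law of $\m+\sigma$
when $\m$ has law $\pi_p$. For a state $\lambda$ on $\{0,1\}^\Z$ let
$\pi_{p,\lambda}=\int\pi_{p,\sigma}\,\lambda(d\sigma)$. If $\hat\mu$ is a
TI state on $\Xh$ with finite mean, let $\Phi(\hat\mu)$ be the TI state on
$X$ whose stacks, seen from a typical hole, have law $\hat\mu$. By
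\cite[Theorem~2.1]{GLS}, $\Phi$ is a bijection onto the TI states that
give no weight to $\full$. Both it and its inverse preserve stationarity,
and extremality among TI stationary states.

Call an F-SSEP configuration {\it alternating} if it has infinitely many
holes on both sides and its stacks lie alternately in $\{0,1\}$ and
$\{2,3\}$. By \eqref{rule} such a configuration evolves deterministically,
with period two.

\begin{definition}\label{shock}
Let $\Pi=\{(t_j,x_j)\}_{j\in\Z}\subset\Z^2$ and
$d_j=t_{j+1}-t_j-|x_{j+1}-x_j|$. We say that $\Pi$ has {\it type I} if all
$d_j\ge2$, and {\it type II} if all $d_j$ are odd and positive. For each
type we define height configurations $g^\Pi(t)$, $t\in\Z$; in the
following, $j$ runs over the values for which $t_j\ge t$.
\par\smallskip\noindent
(I) $g^\Pi_i(t)$ is $-1$ for $i=x_j-(t_j-t)$, is $1$ for
$i=x_j+1+(t_j-t)$, and is $0$ otherwise.
\par\smallskip\noindent
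(II) $g^\Pi(t)$ is the sequence $g\in\{-1,0\}^\Z$ for which
$g_i=g_{i+1}=0$ exactly when $i=x_j-1-(t_j-t)$, and $g_i=g_{i+1}=-1$
exactly when $i=x_j+1+(t_j-t)$.
\par\smallskip\noindent
Let $\Pi$ be a random set of one of the two types, with a law which is
invariant and ergodic under shifts of time. The law of the stacks of
$g^\Pi(0)$ is a {\it shock state} of the SSM. For fixed $c\in\{0,1\}$, the
law of the configuration with holes at the sites $2i+g^\Pi_i(0)+c$ is a
{\it shock state} of the F-SSEP.
\end{definition}

The example in Section~\ref{intro} has type I, with $t_j=3j$ and $x_j=0$.
We can now state the main result.

\begin{theorem}\label{main}
(a) The extremal stationary states of the SSM are precisely
\begin{itemize}
\item[(i)] the point masses on frozen configurations;
\item[(ii)] the $\tau$-invariant, $\tau$-ergodic states on
$\Xh_{\rm left}$ or on $\Xh_{\rm right}$;
\item[(iii)] the shock states;
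\item[(iv)] the states $\pi_{p,\sigma}$ with $0<p\le1$ and
$\sigma\in\{0,1\}^\Z$.
\end{itemize}
(b) The extremal stationary states of the F-SSEP are precisely
\begin{itemize}
\item[(i)] the point masses on frozen configurations and on $\full$;
\item[(ii)] the $\tau^2$-invariant, $\tau^2$-ergodic states on
$X_{\rm left}$ or on $X_{\rm right}$;
\item[(iii)] the shock states;
\item[(iv)] the uniform measures on orbits of alternating configurations;
\item[(v)] the states $\Phi(\pi_{p,\lambda})$ with $0<p<1$ and $\lambda$
TI and ergodic.
\end{itemize}
\end{theorem}

A few degenerate states appear in more than one class. The proof occupies
Sections~\ref{low}--\ref{high} and is assembled in Section~\ref{summary}.

We close this section with a recurrence lemma. Let
$\mu\ne\delta_{\full}$ be an extremal stationary state of either model.
Let $(\Omega,P)$ be the space of two-sided stationary histories, with the
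jumps recorded as well as the configurations, and let $S$ be the time
shift, which is ergodic. A history together with a choice of $g(0)$
determines $g(t)$ for all $t\in\Z$; we call $(g(t))$ a {\it lift}. The
process $g(t)$ need not be stationary, but it is recurrent.

\begin{lemma}\label{recur}
Let $A$ be a Borel set of height configurations. Almost surely, for every
lift, the set $\{t\mid g(t)\in A\}$ is either empty or unbounded in both
directions. In particular, if membership in $A$ is monotone in time then
it is constant in time.
\end{lemma}

\begin{proof}
The mean particle current across the bond $\langle x,x+1\rangle$ is
$\mu(f_x)-\mu(f_{x+1})$, where $f_x=\ind\{\n(x)\ge2\}$ for the SSM and
\[
 f_x=\eta(x)\bigl[\eta(x-1)+\eta(x+1)-\eta(x-1)\eta(x+1)\bigr]
 +\tfrac12\ind\{\eta(x-2{:}x+2)=11011\}
\]
for the F-SSEP. A bounded difference of two identically distributed random
variables has mean zero, as one sees by truncation. Applied to the
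occupation of $x$ at two successive times, this shows that the mean
current does not depend on $x$. Since $f_x$ is bounded uniformly in $x$,
the mean current is zero.

Label the lifts of a history by the integer $k=g_0(0)$ for the SSM, and by
$k=\min\{i\mid 2i+g_i(0)>0\}$ for the F-SSEP. The time shift acts on lifts
by $\widetilde S(\omega,k)=(S\omega,k+J(\omega))$, where $J$ is, up to
sign, the current across one bond. It preserves the product of $P$ with
counting measure, and $EJ=0$.

We now use the argument for Atkinson's recurrence theorem
\cite{Atkinson}. Suppose that $Y\subset\Omega\times\{k\}$ has positive
measure and that the sets $\widetilde S^tY$ are disjoint. By the ergodic
theorem and Egorov's theorem we may shrink $Y$ so that
$\sum_{s<t}J\circ S^s=o(t)$ uniformly on it. Then
$Y,\widetilde SY,\ldots,\widetilde S^tY$ all lie in a set of measure
$o(t)$, which is impossible. The lifts whose first visit to $A$ occurs at
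time $0$ form a set with disjoint images, hence a null set. The same holds
for last visits.
\end{proof}

The sets of frozen and of active configurations are preserved by the
dynamics, so each has $\mu$-measure $0$ or $1$. We treat in turn the
frozen states, the states which are neither frozen nor active, and the
active states. In Sections~\ref{low} and~\ref{critical}, $\mu$ and $g(t)$
are as above, and statements about $g(t)$ are meant almost surely.

\section{Low density: frozen states}\label{low}

Frozen configurations are fixed points, so an extremal state supported on
them is a point mass. We show that in every other case any $L$ consecutive
stacks hold at least $L-1$ particles. For TI states this is
\cite[Lemma~2.6]{GLS}.

\begin{lemma}\label{tall}
If $\mu$ is not frozen, then every stack is tall at arbitrarily early
times.
\end{lemma}

\begin{proof}
Suppose that stack $i$ is short at all sufficiently early times. During
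this period it loses no particle, so it gains at most one. Since a tall
neighbor always gives it a particle, the stacks $i\pm1$ are also short at
all sufficiently early times. By induction this holds for every stack. By
Lemma~\ref{recur}, every stack is then short at all times.
\end{proof}

\begin{theorem}\label{nodrop}
If $\mu$ is not frozen, then $g_j(t)\ge g_i(t)-1$ for all $t$ and all
$i<j$.
\end{theorem}

\begin{proof}
Call an interval $[i,j]$ of indices a {\it drop} of $g$ if $g_j\le g_i-2$.
We claim that each drop of $g'$ contains a drop of $g$. We may take the
drop to be minimal, so that $j\ge i+2$ and, for some $k$,
\[
 g'_i=k+1,\qquad g'_{i+1}=\cdots=g'_{j-1}=k,\qquad g'_j=k-1 .
\]
Apply Lemma~\ref{parent} to $i+1$. In case (i), stack $i$ is short in $g$
and empty in $g'$, so it is empty in $g$, and $g_i=k+1$. Case (ii) would
give $g'_i=k$. In case (iii), $g_{i+1}=k+1$. Thus $g$ takes the value
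$k+1$ at $i$ or $i+1$. By reflection it takes the value $k-1$ at $j-1$ or
$j$, and the claim follows.

By Lemma~\ref{recur}, whether a given interval contains a drop does not
depend on time. A minimal drop $[i,j]$ would therefore be a minimal drop
at all times. Stack $i$ would always be empty, contrary to
Lemma~\ref{tall}.
\end{proof}

\section{Critical density: waves and shocks}\label{critical}

In this section $\mu$ is neither frozen nor active. We do not assume that
it has a density; that $\hat\rho=1$ is part of the conclusion.

\begin{theorem}\label{waves}
An extremal stationary state, other than $\delta_{\full}$, which is
neither frozen nor active belongs to class (ii) or (iii) of
Theorem~\ref{main}. Conversely, every state in these two classes is an
extremal stationary state.
\end{theorem}

We need three lemmas. By Theorem~\ref{nodrop}, at an idle index $i$ of
level $k$ the triple $(g_{i-1},g_i,g_{i+1})$ is $(k,k,k)$, $(k,k,k-1)$, or
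$(k+1,k,k)$. In the second case we call $i$ an {\it R-defect}, and in the
third an {\it L-defect}.

\begin{lemma}\label{defects}
(a) If $i$ is an R-defect at time $t+1$, then $i$ or $i-1$ is an R-defect
of the same level at time $t$.
\par\noindent
(b) If an R-defect of level $k$ ever occurs, then at all times there are
R-defects of level $k$ at arbitrarily negative indices, and $\inf g=k-1$.
If an L-defect of level $k$ ever occurs, then $\sup g=k+1$ at all times.
\par\noindent
(c) Defects occur.
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{parent}. In case (i), stack $i$ is short at time $t$
and empty at time $t+1$, hence empty at time $t$, and so $i$ is an
R-defect at time $t$. In case (ii), $i-1$ is an R-defect at time $t$. Case
(iii) would give $g_{i+1}(t+1)=k$.

(b) By (a) and Lemma~\ref{recur}, whether there is an R-defect of level
$k$ at or to the left of a given index does not depend on time. A leftmost
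such defect would therefore never move, contrary to Lemma~\ref{tall}. So
the value $k$ is taken at arbitrarily negative indices, and
Theorem~\ref{nodrop} gives $g\ge k-1$. The value $k-1$ is taken next to
each defect. The statement on L-defects follows by reflection.

(c) Some index is idle at time $0$. In cases (ii) and (iii) of
Lemma~\ref{parent} the earlier idle index is a defect. If there were no
defects, our index would thus be idle at all negative times, contrary to
Lemma~\ref{tall}.
\end{proof}

Classes (ii) and (iii) are closed under reflection, so we may assume that
R-defects occur with positive probability. By ergodicity they then occur
almost surely, and $\inf g$ is finite and constant in time. We use this to
fix the lift. For the SSM we require that $\inf g=-1$. For the F-SSEP we
write the holes as $2i+g_i+c$, with $\inf g=-1$ and $c\in\{0,1\}$; the
number $c$ is conserved, hence almost surely constant. In both cases
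$g(t)$ is now a function of the configuration at time $t$. It is thus a
stationary ergodic Markov chain obeying \eqref{rule}. The set of indices
and the value of $\sup g$ are constant in time, hence nonrandom.

\begin{lemma}\label{theta}
All $g_i$ are finite, $\theta=ET_i$ does not depend on $i$, and
$0<\theta<1/2$.
\end{lemma}

\begin{proof}
For each index $i$ the mean of $g_i(1)-g_i(0)$ is zero, so
$ET_i=ET_{i-1}$ by \eqref{rule}. The common value $\theta$ is positive by
Lemma~\ref{tall}, and
\begin{equation}\label{freeidle}
 P(i\text{ is free})-P(i\text{ is idle})=2\theta-1 .
\end{equation}
By Theorem~\ref{nodrop}, only the levels $-1$ and $0$ occur to the left of
an index of level $-1$. A free index requires three levels, so
$P(i\text{ is free})\to0$ as $i\to-\infty$.

Let $r_i$ be the probability that $i$ is an R-defect at time $1$ but not
at time $0$. On this event $i-1$ is an R-defect at time $0$, by
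Lemma~\ref{defects}(a). It is not one at time $1$, because then
$g_{i-1}=g_i$. By stationarity, the probability that $i-1$ ceases to be an
R-defect equals the probability $r_{i-1}$ that it becomes one. Hence
$r_i\le r_{i-1}$. Some $r_i$ is positive, since R-defects occur and, by
Lemma~\ref{tall}, no index has always been one. So $P(i\text{ is idle})$
stays bounded away from zero as $i\to-\infty$, and \eqref{freeidle} gives
$\theta<1/2$.

There is no first index, by Lemma~\ref{defects}(b). A last index $i$ would
have $T_i=1$, giving $\theta=1$.
\end{proof}

\begin{lemma}\label{three}
$\sup g\le1$.
\end{lemma}

\begin{proof}
For $k\in\{0,1\}$ put
\begin{gather*}
 a^k_i=\ind\{g_i<k<g_{i+1}\},\qquad
 b^k_i=\tfrac12\ind\{g_{i-1}<k=g_i<g_{i+1}\},\\
 \phi^k_i=T_i\ind\{g_{i+1}>k\}.
\end{gather*}
Considering separately $g_i>k$, $g_i=k$, and $g_i<k$, we find from
\eqref{rule} that
\begin{align*}
 E\bigl[(g'_i-k)^+-(g_i-k)^+\mid g\bigr]
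 &=T_i\ind\{g_i\ge k\}-T_{i-1}\ind\{g_i>k\}-b^k_i\\
 &=\phi^k_i-\phi^k_{i-1}-a^k_i-b^k_i .
\end{align*}
The left side has mean zero, and $0\le E\phi^k_i\le\theta$. Summing over
$i$ gives
\begin{equation}\label{dissip}
 \sum_{i\in\Z}E(a^k_i+b^k_i)\le\theta .
\end{equation}

Let $U_i=\ind\{g_i\le0<g_{i+1}\}$ and $D_i=\ind\{g_i=1,\ g_{i+1}=0\}$.
These mark the places where $g$ crosses the level $1/2$ upward and
downward. If $U_i=1$ then, given $g$, the probability that $g'_i\ne1$ is
$a^0_i+b^0_i$, and the probability that $g'_{i+1}\ne0$ is
$a^1_i+b^1_{i+1}$. By stationarity, therefore,
\[
 ED_i\ge EU_i-E\bigl(a^0_i+b^0_i+a^1_i+b^1_{i+1}\bigr).
\]
With \eqref{dissip} this yields
\[
 P(g_{L+1}\ge1)-P(g_{-L}\ge1)=\sum_{i=-L}^LE(U_i-D_i)\le2\theta<1 .
\]
If $\sup g\ge2$ then, by Theorem~\ref{nodrop}, $g_i\ge1$ for all large
$i$, while $g_i\le0$ for all sufficiently negative $i$. The left side
would then tend to $1$ as $L\to\infty$.
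\end{proof}

\begin{proof}[Proof of Theorem~\ref{waves}]
The R-defects have level $0$, so $\sup g$ is $0$ or $1$.

\smallskip\noindent{\it Case 1: $\sup g=0$.}
Rule \eqref{rule} now exchanges every adjacent pair $(-1,0)$; this is rule
184, and we argue as in \cite{BF}. Call a stack $i$ of height one {\it
upper} if $g_i=g_{i+1}=0$ and {\it lower} if $g_i=g_{i+1}=-1$. Between
consecutive such stacks $g$ alternates, so their distance is odd if they
are of the same kind and even otherwise. Directly from the rule, stack $i$
is upper in $g'$ if and only if, in $g$, stack $i-1$ is upper and stack
$i+1$ is not lower. The reflected statement holds for lower stacks. Thus
upper stacks move right and lower stacks move left at unit speed, none is
created, and an upper stack at $x-1$ and a lower one at $x+1$ annihilate.

Upper stacks are always present, since R-defects are. By
Lemma~\ref{recur} and ergodicity, lower stacks are present either never or
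always. If never, then $g'_i=g_{i-1}$ and the configuration lies in
$\Xh_{\rm right}$ or $X_{\rm right}$. The dynamics is $\tau$ or $\tau^2$,
respectively, and $\mu$ is in class (ii).

Suppose that both kinds are present. A lower stack cannot be followed by
an upper one: their distance would be even, and traced backward they would
at some time occupy the same site. So all upper stacks lie to the left of
all lower ones. The innermost pair annihilates in finite time, and by
stationarity annihilations occur at arbitrarily early and late times. Each
removes the innermost pair, so every upper or lower stack is eventually
removed. Let $\Pi=\{(t_j,x_j)\}$ be the set of $(t,x)$ with
$\n_t(x-1{:}x+1)=101$, in order of time. The distances between consecutive
upper stacks and between consecutive lower stacks are
\begin{equation}\label{spacing}
 (t_{j+1}-t_j)\mp(x_{j+1}-x_j).
\end{equation}
They are odd and positive, so $\Pi$ has type II and $g=g^\Pi$.

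\smallskip\noindent{\it Case 2: $\sup g=1$.}
Call indices of level $-1$ {\it dips} and indices of level $1$ {\it
bumps}. All dips lie to the left of all bumps, by Theorem~\ref{nodrop}.

No two dips are adjacent. Indeed, a maximal run of two or more dips has a
left end, by Lemma~\ref{defects}(b). That end is an L-defect of level
$-1$, which forces $\sup g=0$. Likewise, the right end of a maximal run of
two or more bumps would be an R-defect of level $1$, which forces
$\inf g=0$. It remains to exclude a run of bumps extending to $+\infty$.
Such a run persists in time, so by ergodicity it would be present almost
surely, giving $\theta=\lim_{i\to\infty}ET_i=0$. Thus no two bumps are
adjacent.

By \eqref{rule}, dips now move right and bumps move left at unit speed,
and none is created. Let $a_t$ be the rightmost dip and $b_t$ the leftmost
bump at time $t$. If $b_t-a_t=1$, both are destroyed in the next step. If
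$b_t-a_t=2$, the index between them is free, and its coin destroys exactly
one of the two.

We show that $\delta=P(b_0-a_0=2)$ is zero. Let $M_t$ be the number of
dips minus the number of bumps destroyed between times $0$ and $t$. This
is a martingale with increments bounded by $1$, and $EM_t^2=\delta t$. The
destroyed dips are those which started in $(a_t-t,\infty)$, and the
destroyed bumps are those which started in $(-\infty,b_t+t)$. Hence
\[
 |M_t-Z_t|\le|a_t|+|b_t|,
\]
where $Z_t$ is the number of dips of $g(0)$ in $(-t,\infty)$ minus the
number of its bumps in $(-\infty,t)$. The law of $(a_t,b_t)$ does not
depend on $t$, so $(M_t-Z_t)/\sqrt t\to0$ in probability. Put
$Y_t=M_t/\sqrt t$. Since $Z_t$ is a function of $g(0)$, we have
$E[Y_t\tanh(Z_t/\sqrt t)]=0$. Since $Y_t$ is bounded in $L^2$, it follows
that $E[Y_t\tanh Y_t]\to0$, and so $Y_t\to0$ in probability. The variables
$Y_t^2$ are uniformly integrable by Azuma's inequality. Therefore
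$\delta=EY_t^2\to0$.

Thus dips and bumps are destroyed only in adjacent pairs. As in Case 1,
this happens at arbitrarily early and late times, and every dip and bump
is eventually destroyed. Let $\Pi$ be the set of $(t,x)$ with $\n_t(x)=3$.
The distances between consecutive dips and between consecutive bumps are
given by \eqref{spacing} and are at least $2$. So $\Pi$ has type I and
$g=g^\Pi$.

\smallskip
In both cases $\Pi$ is a function of the history which commutes with time
shifts. Its law is therefore invariant and ergodic, and $\mu$ is a shock
state.

Conversely, the rules of motion found in Cases 1 and 2 show that for every
$\Pi$ of either type, $g^\Pi(t)$ is a trajectory along which no index is
free. Each state in class (ii) or (iii) is thus an ergodic invariant
measure for a deterministic evolution, and so is an extremal stationary
state.
\end{proof}

Since $\Pi$ can be read off from the history, distinct laws of $\Pi$ give
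distinct shock states.

\section{High density: active states}\label{high}

In an active configuration every index moves by $\pm1$ at every step, so
the parity $\sigma(i)\in\{0,1\}$ of each finite stack is conserved. Set
$\sigma(i)=0$ for all other $i$. Write $\n=\m+\sigma$, and call $\m$ the
{\it even part} of $\n$. Choose integers $\ell_k$, $k\in\Z$, with
$\ell_{k+1}-\ell_k=1+\sigma(k)$, and put
\begin{equation}\label{walkers}
 y_k(t)=2k+g_k(t)-\ell_k,\qquad\text{so that}\qquad
 y_{k+1}(t)-y_k(t)=\m_t(k).
\end{equation}
We fix the additive constant in $\ell$ so that $y_k(t)\equiv t$.

We regard the $y_k$ as the positions of ordered {\it walkers}. Stack $k$
is short exactly when $y_k=y_{k+1}$, so a site holds at most two walkers.
Rule \eqref{rule} says that a walker alone at its site takes a simple
random walk step, while two walkers at the same site move apart. This rule
does not involve $\sigma$.

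The walkers can be realized by an exclusion process
$\xi_t\in\{0,1\}^\Z$, whose sites we call {\it slots}. At time $t$ each
site $y\equiv t$ owns the slots $y-1$ and $y$. To pass to time $t+1$, swap
the contents of each such pair with probability $1/2$, independently.
Afterwards slot $y-1$ is owned by site $y-1$ and slot $y$ by site $y+1$.
If the particles of $\xi_t$ are labeled in increasing order, the owners of
their slots therefore move exactly as the walkers do.

Given the initial walkers, we fix a corresponding deterministic $\xi_0$.
Let $H_t(x)$ be the label of the first particle in a slot $\ge x$ at time
$t$, or one more than the last label if there is no such particle. Thus
$H_t(x+1)=H_t(x)+\xi_t(x)$. We also put $u_t(x)=E\xi_t(x)$.

By a {\it cylinder} we mean a set $C=\{\m\mid\m(a{:}b)=\mathbf w\}$, where
$a\le0\le b$ and $\mathbf w$ is a word of finite even gaps. The word and
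the cylinder are {\it generic} if $\mathbf w$ does not occur in
$\cdots0202\cdots$. For a cylinder, $\pi_p(C)$ is a polynomial in $p$
which vanishes at $p=0$; for a generic one it vanishes also at $p=1$. Let
$E^C_t(k,y)$ be the event that $y_k(t)=y$ and $\m_t(k+\cdot)\in C$.

An observer is described by a nonincreasing function $\kappa:\Z\to\Z$: he
sees walker $\kappa(y)$ when it is at site $y$. Put
\[
 W_t(y)=2u_t(y)\,P\bigl(H_t(y)=\kappa(y)\bigr).
\]
The following estimate is proved in Appendix~\ref{app}.

\begin{proposition}\label{key}
The sums $\sum_yW_t(y)$ are bounded by an absolute constant. For every
generic cylinder $C$ and $s\in\{0,1\}$,
\begin{equation}\label{keyeq}
 \sum_{y\equiv t}\Bigl|P\bigl(E^C_{t+s}(\kappa(y),y+s)\bigr)
 -W_t(y)\,\pi_{u_t(y)}(C)\Bigr|\longrightarrow0
 \qquad(t\to\infty),
\end{equation}
uniformly in the initial configuration and in $\kappa$. If the sum is
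restricted to those $y$ with $\eps\le u_t(y)\le1-\eps$, for a fixed
$\eps>0$, then the same holds for every cylinder and for the whole space.
\end{proposition}

\subsection{Stationary states of the SSM}

\begin{theorem}\label{even}
Every stationary state of the SSM on $\Xh^*_e$ is a mixture of the states
$\pi_p$, $0<p\le1$. In particular, for each $\hat\rho_e\ge1$,
$\pi_{1/\hat\rho_e}$ is the only stationary state on $\Xh^*_e$ with
density $\hat\rho_e$.
\end{theorem}

\begin{proof}
Let $\mu$ be stationary. Start from $\m$ with $y_0(0)=0$, and let $\kappa$
be the zero function. Define a measure on $[0,1]$ by
\[
 \gamma_t=\int\mu(d\m)\sum_{y\equiv t}W_t(y)\,\delta_{u_t(y)} .
\]
The masses of the $\gamma_t$ are bounded, so a subsequence converges
weakly to a finite measure $\gamma$. The event $\{\m_t\in C\}$ is the
disjoint union over $y$ of the events $E^C_t(0,y)$. By stationarity and
\eqref{keyeq} with $s=0$, for every generic cylinder $C$,
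\[
 \mu(C)=\lim_{t\to\infty}\int\pi_p(C)\,\gamma_t(dp)
 =\int_{(0,1)}\pi_p(C)\,\gamma(dp).
\]
Let $\mathcal G$ be $\Xh^*_e$ with the two sequences $\cdots0202\cdots$
removed. The generic cylinders are countable in number, cover
$\mathcal G$, and generate its Borel sets. A nonempty intersection of two
of them is again one of them. Since $\pi_p(\mathcal G)=1$ for $p<1$, we
conclude that $\mu|_{\mathcal G}=\int_{(0,1)}\pi_p\,\gamma(dp)$. The rest
of $\mu$ is then stationary. It lives on two configurations which the
dynamics interchanges, so it is a multiple of $\pi_1$. The last assertion
follows because $\pi_p$ has density $1/p$.
\end{proof}

\begin{corollary}\label{ssm}
(a) The extremal stationary states of the SSM on $\Xh^*$ are the
$\pi_{p,\sigma}$ with $0<p\le1$ and $\sigma\in\{0,1\}^\Z$.
\par\noindent
(b) The states on $\Xh^*$ which are extremal among TI stationary states
are the $\pi_{p,\lambda}$ with $0<p\le1$ and $\lambda$ TI and ergodic.
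\end{corollary}

\begin{proof}
The sequence $\sigma$ is conserved and the even part evolves by itself.
Conditioning on $\sigma$ and applying Theorem~\ref{even}, we see that the
stationary states on $\Xh^*$ are the mixtures
$\int\pi_{p,\sigma}\,\Lambda(dp\,d\sigma)$. The measure $\Lambda$ is
unique, because $p$ and $\sigma$ can be read off from the configuration.
This gives (a). The mixture is TI exactly when $\Lambda$ is invariant
under $(p,\sigma)\mapsto(p,\tau\sigma)$. The extremal such $\Lambda$ are
the products $\delta_p\times\lambda$ with $\lambda$ ergodic, which gives
(b).
\end{proof}

Proposition~\ref{key} also yields the following result, whose proof is at
the end of Appendix~\ref{app}. The period two orbit supporting $\pi_1$
shows that the case $p=1$ must be excluded.

\begin{theorem}\label{converge}
Let $\n_0=\m_0+\sigma\in\Xh^*$, and suppose that the even part $\m_0$ has
density $1/p$ with $0<p<1$. Then the law of $\n_t$ converges weakly to
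$\pi_{p,\sigma}$ as $t\to\infty$.
\end{theorem}

\subsection{Stationary states of the F-SSEP}

\begin{theorem}\label{TI}
A stationary state $\mu$ of the F-SSEP which is supported on active
configurations, and gives no weight to the alternating ones, is
translation invariant.
\end{theorem}

\begin{proof}
Call a word $V=01^{n_0}01^{n_1}\cdots01^{n_b}0$ {\it generic} if the even
parts of $n_0,\ldots,n_b$ form a generic word $\mathbf w$, and let
$C=\{\m\mid\m(0{:}b)=\mathbf w\}$. Let $[V]_z$ be the event that $V$
occurs starting at site $z$.

Fix $z$ and an active initial configuration. By \eqref{walkers}, hole $k$
is at site $y_k+\ell_k$. The function
$\kappa(y)=\max\{k\mid\ell_k\le z-y\}$ is nonincreasing and satisfies
$\kappa(z-\ell_k)=k$. Let $Y$ be the set of points $y=z-\ell_k$ for which
$y\equiv t$ and $\sigma(k{:}k+b)$ is the sequence of parities of
$n_0,\ldots,n_b$. Then for both $s=0$ and $s=1$,
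\[
 P\bigl(\eta_{t+s}\in[V]_{z+s}\bigr)
 =\sum_{y\in Y}P\bigl(E^C_{t+s}(\kappa(y),y+s)\bigr).
\]
By \eqref{keyeq} the two sums differ by a quantity which tends to zero
uniformly in the initial configuration. Integrating against $\mu$ and
using stationarity gives
\begin{equation}\label{shift}
 \mu([V]_z)=\mu([V]_{z+1})\qquad\text{for all generic $V$ and all $z$.}
\end{equation}

We next show that $\mu$-almost surely there is no last hole. The
probability that a generic $V$ starts at $z$ and ends at the last hole is
$\mu([V]_z)-\sum_{n\ge0}\mu([V1^n0]_z)$. By \eqref{shift} this does not
depend on $z$. The events in question are disjoint for different $z$, so
they are null. Now consider any configuration with a last hole and at
least one other hole. The last walker can step right at every step, and
the one before it can then step left at least every second step. So with
positive probability the gap between them reaches $4$, which produces a
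generic word ending at the last hole. By stationarity these configurations
form a null set. Configurations with a single hole are also null, since
that hole performs a simple random walk. By reflection there is almost
surely no first hole either.

Thus $\mu$ is supported on the set of active, nonalternating
configurations with infinitely many holes on both sides. The events
$[V]_z$ with $V$ generic and covering the origin cover this set and
generate its Borel sets, and a nonempty intersection of two of them is
again one of them. By \eqref{shift}, $\mu$ and its translate agree on
these events, and so they are equal.
\end{proof}

\begin{corollary}\label{fssep}
The active extremal stationary states of the F-SSEP are those of classes
(iv) and (v) in Theorem~\ref{main}(b).
\end{corollary}

\begin{proof}
The alternating configurations form a union of orbits of period two, so
the extremal states which charge them are those of class (iv). By
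Theorem~\ref{TI}, the active stationary states which do not charge them
are all TI. For these states, extremality among stationary states is
therefore the same as extremality among TI stationary states. By
Corollary~\ref{ssm}(b) and the properties of $\Phi$, the extremal ones are
the $\Phi(\pi_{p,\lambda})$ which do not charge the alternating
configurations, that is, those with $p<1$.
\end{proof}

\section{Summary}\label{summary}

\begin{proof}[Proof of Theorem~\ref{main}]
An extremal stationary state other than $\delta_{\full}$ is frozen,
active, or neither. The frozen ones, together with $\delta_{\full}$ for
the F-SSEP, make up class (i). Theorem~\ref{waves} shows that those which
are neither frozen nor active lie in classes (ii) and (iii), and that all
states of these classes are extremal. The active ones are given by
Corollary~\ref{ssm}(a) for the SSM and by Corollary~\ref{fssep} for the
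F-SSEP.
\end{proof}

Theorem~\ref{even} contains Conjecture~5.3 of \cite{GLS}. The high density
classification in that paper is therefore unconditional, and the
additional states considered in its Appendix~B do not exist.
Theorem~\ref{main} shows what is added when translation invariance is
dropped. In the F-SSEP every additional extremal state evolves
deterministically, so a stationary state can fail to be TI only through a
part in which no coin is ever tossed. We have not treated convergence from
initial configurations which are not active.

\appendix

\section{Local equilibrium seen from a walker}\label{app}

In this appendix we prove Proposition~\ref{key} and
Theorem~\ref{converge}. The initial configuration $\xi_0$ is deterministic
and arbitrary, and $\nu_p$ is the Bernoulli product measure with density
$p$. We write $v_t(x)$ for the standard deviation of $H_t(x)$.

A probability measure on $\{0,1\}^I$, with $I$ finite, is {\it strongly
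Rayleigh} if its generating polynomial has no zero with all variables in
the open upper half plane. Point masses have this property. We use the
following known facts.
\begin{itemize}
\item[(F1)] The property is preserved by projecting onto a set of
coordinates, by conditioning on the value of a coordinate, and by swapping
two coordinates with probability $1/2$ \cite{BBL}; for the swap see also
\cite[Theorem~5.1]{Liggett}.
\item[(F2)] It implies negative association: increasing functions of
disjoint sets of coordinates have nonpositive covariance
\cite[Theorem~4.9]{BBL}.
\item[(F3)] It implies that the number of particles in any subset of $I$
is distributed as a sum of independent Bernoulli variables
\cite[Proposition~2.1]{Liggett}.
\item[(F4)] If $N$ is such a sum, with standard deviation $v$, and
$\varphi$ is the standard normal density, then
$\sup_k|vP(N=k)-\varphi((k-EN)/v)|=O(1/v)$, with an absolute constant.
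This is Platonov's local limit theorem; see \cite{Pitman}.
\end{itemize}

Fix $t$ and finitely many slots. The joint law of $\xi_t$ and $H_t$ at
these slots is unchanged if we keep only a sufficiently large interval $I$
and suppress the swaps across its ends. In this finite system $\xi_t$ is
strongly Rayleigh by (F1), the number of particles is fixed, and $H_t(x)$
is a constant plus the number of particles to the left of $x$.

Our first lemma is a form of the stochastic covering property \cite{PP}.

\begin{lemma}\label{cover}
Let $A$ be an event of positive probability which specifies $\xi_t$ at $n$
slots. Up to an additive constant, the conditional law of $H_t(x)$ given
$A$ is that of a sum of independent Bernoulli variables. It can be coupled
with the unconditional law so that the two variables differ by at most
$n$.
\end{lemma}

\begin{proof}
The first statement follows from (F1) and (F3). For the second, consider a
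strongly Rayleigh measure with a fixed number of particles, the number $N$
of particles in some subset, and a slot $z$. Passing to the complement if
necessary, we may assume that $z$ is not in the subset. Then $N$ is an
increasing function of the coordinates other than $z$, and $N+\xi(z)$ is a
decreasing function of them. Let $N_e$ have the law of $N$ given
$\xi(z)=e$. By (F2), $N_1\le N_0\le N_1+1$ in stochastic order. In the
quantile coupling $N_0$ and $N_1$ therefore differ by at most $1$, and
each is within $1$ of their mixture $N$. Now condition on the $n$ slots
one at a time, using (F1).
\end{proof}

For $r\ge1$ and $w\in\{0,1\}^{[-r,r]}$, let $A_x$ be the event that
$\xi_t(x-r{:}x+r)=w$.

\begin{lemma}\label{local}
Uniformly in $\xi_0$ and $x$, as $t\to\infty$:
\par\noindent
(a) $P(A_x)-\nu_{u_t(x)}(w)\to0$ and $u_t(x+1)-u_t(x)\to0$;
\par\noindent
(b) $v_t(x)^2=O(\sqrt t)$, and $v_t(x)\to\infty$ on the set where
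$\eps\le u_t(x)\le1-\eps$, for each fixed $\eps>0$.
\end{lemma}

\begin{proof}
(a) This is the classical stirring argument; see
\cite[Chapter~VIII]{IPS}. Trace the contents of two slots backward from
time $t$. The sites at which they are offered a swap perform independent
simple random walks, on the same sublattice, until they first coincide.
For slots at a bounded distance this happens within $t$ steps with
probability tending to one. Reversing the swap decision at the first
coincidence is a measure preserving involution. It exchanges the contents
of the two slots at time $t$ and affects no other slot.

Hence, along any sequence of choices of $\xi_0$, $x$, and $t\to\infty$,
every limit point of the laws of $\xi_t(x+\cdot)$ is exchangeable. By (F2)
it has nonpositive correlations, so by de Finetti's theorem it is a
Bernoulli measure. Both statements follow by compactness.

(b) In the step from time $s$ to $s+1$, $H(y)$ is unchanged if
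$y\not\equiv s$. If $y\equiv s$ then
\[
 H_{s+1}(y)=\tfrac12\bigl(H_s(y-1)+H_s(y+1)\bigr)
 +\tfrac12\beta_{s,y}\,\chi_{s,y},
\]
where $\chi_{s,y}=\ind\{\xi_s(y-1)\ne\xi_s(y)\}$ and, given the past, the
$\beta_{s,y}$ are independent fair signs. Let $S_j$ be a simple random
walk and $q_j$ its law at time $j$. Iterating, and using the orthogonality
of the noise terms, we obtain for $x\equiv t+1$
\begin{equation}\label{meanvar}
 EH_t(x)=EH_0(x+S_t),\qquad
 v_t(x)^2=\frac14\sum_{j=0}^{t-1}\sum_zq_j(z)^2\,E\chi_{t-1-j,\,x+z}.
\end{equation}
Since $\sum_zq_j(z)^2=q_{2j}(0)\sim(\pi j)^{-1/2}$, the upper bound
follows. Next, $u_t(x)$ is an average of values of $u_{t-1-j}$ within
distance $j+1$ of $x$. So (a) shows that for fixed $j$ and $z$,
\[
 E\chi_{t-1-j,\,x+z}-2u_t(x)\bigl(1-u_t(x)\bigr)\to0
\]
uniformly. As $\sum_jq_{2j}(0)=\infty$, the second statement follows. For
$x\equiv t$ use $|v_t(x)-v_t(x+1)|\le1$.
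\end{proof}

\begin{lemma}\label{joint}
Fix $l\in\Z$ and $w\in\{0,1\}^{[-r,r]}$, and let
$G(x)=H_t(x)-\kappa(x)$ with $\kappa$ nonincreasing. Then
$\sum_xu_t(x)P(G(x)=0)$ is bounded by an absolute constant. If $w$
contains at least two $1$'s and at least one $0$, then
\begin{equation}\label{jointeq}
 \sum_x\Bigl|P\bigl(A_x,\ G(x)=l\bigr)
 -\nu_{u_t(x)}(w)\,P\bigl(G(x)=0\bigr)\Bigr|\longrightarrow0
 \qquad(t\to\infty),
\end{equation}
uniformly in $\xi_0$ and $\kappa$. If the sum is restricted to those $x$
with $\eps\le u_t(x)\le1-\eps$, it is enough that $w$ contain a $1$.
\end{lemma}

\begin{proof}
We drop the subscript $t$ from $u$, $v$, and $\xi$. Let $R=|l|+2r+2$. Let
$B_x$ be the event that $|G(x)|\le R$ and there is a particle in
$[x-r,x+r]$, and put $b(x)=P(B_x)$. Since $G(x+1)\ge G(x)+\xi(x)$, the set
$\{x\mid|G(x)|\le R\}$ is an interval containing at most $2R+1$ particles.
Hence at most $N=(2R+1)(2r+1)+2r$ of the events $B_x$ occur, and
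\begin{equation}\label{sumb}
 \sum_xb(x)\le N .
\end{equation}

Choose $j$ with $w(j)=1$. By Lemma~\ref{cover}, the laws of $G(x)$ given
$A_x$ and given $\xi(x+j)=1$ can be coupled within $2r+2$. The laws of
$G(x)$ with and without the condition $\xi(x)=1$ can be coupled within
$1$. Therefore
\begin{equation}\label{dominate}
 P\bigl(A_x,\ G(x)=l\bigr)\le\frac{P(A_x)}{u(x+j)}\,b(x),\qquad
 u(x)\,P\bigl(G(x)=0\bigr)\le b(x),
\end{equation}
where the ratio is read as $0$ if $P(A_x)=0$. The second bound and
\eqref{sumb}, with $r=1$ and $l=0$, give the first assertion. Moreover,
$P(A_x)\le u(x+j)$ and $\nu_u(w)\le u$, so each of the two terms in the
summand of \eqref{jointeq} is at most $b(x)$.

Fix $0<\eps<1/4$ and $K>0$, take $t$ large, and split the sum into three
parts.

\smallskip\noindent{\it Part 1: $u(x)\notin[\eps,1-\eps]$.}
This is the only part in which we need $j'\ne j$ with $w(j')=1$ and $j''$
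with $w(j'')=0$. By (F2) and Lemma~\ref{local}(a),
\[
 \frac{P(A_x)}{u(x+j)}\le
 \min\Bigl\{u(x+j'),\ \frac{1-u(x+j'')}{u(x+j)}\Bigr\}\le2\eps .
\]
Also $\nu_u(w)\le u^2(1-u)\le\eps u$ for $u=u(x)$. By \eqref{dominate} and
\eqref{sumb}, this part contributes at most $2\eps N$.

\smallskip\noindent{\it Part 2: $u(x)\in[\eps,1-\eps]$ and
$|EG(x)|>Kv(x)$.}
By Lemma~\ref{local}(b), $Kv(x)\ge2R$ for all these $x$. Take a finite set
$D$ of them on which $EG>0$, and let $x_0$ be its least element. For
$x\in D$ the event $B_x$ implies $G(x_0)\le G(x)\le R$. So, by Chebyshev's
inequality,
\[
 \sum_{x\in D}b(x)\le N\,P\bigl(G(x_0)\le R\bigr)\le\frac{4N}{K^2}.
\]
The points with $EG<0$ are treated in the same way, using the greatest
element. This part contributes at most $8N/K^2$.

\smallskip\noindent{\it Part 3: $u(x)\in[\eps,1-\eps]$ and
$|EG(x)|\le Kv(x)$.}
Here $v(x)\to\infty$ and $P(A_x)/\nu_{u(x)}(w)\to1$ uniformly, by
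Lemma~\ref{local}. By Lemma~\ref{cover}, conditioning on $A_x$ changes the
mean and the standard deviation of $G(x)$ by at most $2r+1$, and (F4)
applies both with and without the conditioning. Thus $P(G(x)=l\mid A_x)$
and $P(G(x)=0)$ both have the form
\[
 \frac{\varphi\bigl(EG(x)/v(x)\bigr)+o(1)}{v(x)},
\]
uniformly, and the value of $\varphi$ is at least $\varphi(K)$. The ratio
of the two terms in the summand therefore tends to $1$ uniformly. The
summand is $o(1)\,b(x)$, and this part contributes $o(1)$.

\smallskip
Let $t\to\infty$, then $K\to\infty$, and then $\eps\to0$. For the
restricted sum only Parts 2 and 3 occur.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
The bound on $\sum_yW_t(y)$ is part of Lemma~\ref{joint}. The walkers
whose gaps are prescribed by $C$ lie within a bounded distance of one
another. So if $r$ is large enough, then for $y\equiv t$ the conditional
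probability of $E^C_{t+s}(k,y+s)$, given $\xi_t$ and $H_t$, has the form
\[
 F_s\bigl(\xi_t(y-r{:}y+r),\ H_t(y)-k\bigr),
\]
with a function $F_s$ depending only on $C$ and $s$. We have $F_s(w,l)=0$
unless $|l|\le r$ and $w$ contains a $1$. If $C$ is generic then
$F_s(w,l)=0$ unless $w$ contains two $1$'s and a $0$, because $C$ involves
at least two walkers and a fully occupied stretch of slots has gaps
$\cdots0202\cdots$.

The swaps preserve $\nu_p$, and under $\nu_p$ the sites hold independent
Binomial$(2,p)$ numbers of walkers. The sum $\sum_{w,l}\nu_p(w)F_s(w,l)$
is the mean number of walkers at the site $y+s$ whose gap sequence lies in
$C$. It therefore equals $2p\,\pi_p(C)$ for both values of $s$. Multiply
\eqref{jointeq} by $F_s(w,l)$ and sum over the finitely many relevant
pairs $(w,l)$ to obtain \eqref{keyeq}. The restricted version follows in
the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converge}]
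It suffices to treat the even part. Take $y_0(0)=0$ and let $\kappa$ be
the zero function. The hypothesis gives $H_0(x)=px+o(|x|)$. For
$y\equiv t+1$, \eqref{meanvar} and the identity
$q_{t-1}(z-1)-q_{t-1}(z+1)=2zq_t(z)/t$ give
\[
 u_t(y-1)=u_t(y)=\tfrac12E\bigl[H_{t-1}(y+1)-H_{t-1}(y-1)\bigr]
 =t^{-1}E\bigl[S_t\,H_0(y+S_t)\bigr].
\]
Hence $u_t(y)\to p$ uniformly for $|y|\le\sqrt t$. In the same range
$EH_t(y)=py+o(\sqrt t)$, by \eqref{meanvar}, and $v_t(y)=O(t^{1/4})$.
Chebyshev's inequality at the two ends of the range gives
$P(|y_0(t)|\le\sqrt t)\to1$.

Now apply the restricted version of \eqref{keyeq} with $s=0$. Taking for
$C$ the whole space shows that the sum of $W_t(y)$ over $y\equiv t$ with
$|y|\le\sqrt t$ tends to $1$. Taking an arbitrary cylinder then shows that
$P(\m_t\in C)\to\pi_p(C)$.
\end{proof}

\end{document}
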